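\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, hyperref, times}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\numberwithin{Thm}{section}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Clm}[Thm]{Claim}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Heegaard genus and tunnel number of fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Heegaard splitting of a closed orientable three-manifold $M$ carries a fibered knot in one-bridge position. Hence $M$ contains a fibered knot whose tunnel number is at most the Heegaard genus of $M$, and this bound is sharp. The knot can be chosen to be a braid axis for any given link in bridge position, or to represent any given null-homologous homotopy class. It follows that $M$ is the degree-one image of a surface bundle whose Heegaard genus is larger by at most one, and that every link in the three-sphere has a braid axis which raises its bridge number by exactly one.
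\end{abstract}

\maketitle

\section{Introduction}

We work in the smooth category, $M$ is a closed, connected, oriented three-manifold, and $S^1=\R/\Z$. A knot $K\subset M$ is \emph{fibered} if there is a fibration $\Theta:M\setminus K\to S^1$ which equals the angular coordinate in some tubular neighborhood of $K$. The fibers of $\Theta$ are the \emph{pages}. An oriented link in $M\setminus K$ is a \emph{closed braid about $K$} if $\Theta$ can be chosen to have positive derivative along it.

We write $(P,U,V)$ for a Heegaard splitting with surface $P$ and handlebodies $U$ and $V$, and $g(M)$ for the Heegaard genus of $M$. A link is in \emph{bridge position} if it meets each handlebody in arcs which cobound disjoint disks, the \emph{bridge disks}, with arcs of $P$. A knot in bridge position which meets $P$ twice is in \emph{one-bridge position}. A link is a \emph{union of cores} of $U$ if $U$ is a boundary connected sum of solid tori and the components of the link are cores of distinct summands. The \emph{tunnel number} $t(L)$ of a link $L$ is one less than the smallest genus of a splitting in which $L$ is a union of cores of $U$. In particular, $t(K)\ge g(M)-1$ for every knot $K\subset M$.

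Alexander \cite{Alexander} showed that every link in $S^3$ is a closed braid and that every $M$ contains a fibered link. Gonz\'alez-Acu\~na \cite{GA} and Myers \cite{Myers} improved the fibered link to a knot. It is natural to ask how close a fibered knot can come to the lower bound $g(M)-1$. We show that both of Alexander's theorems can be achieved at once, at the cost of a single bridge.

\begin{Thm}\label{Main}
Let $(P,U,V)$ be any Heegaard splitting of $M$, and let $L$ be an oriented link, possibly empty, in bridge position. Then there is a fibered knot $K\subset M\setminus L$ such that
\begin{enumerate}
\item $K\cup L$ is in bridge position and $K$ meets $P$ in two points;
\item $L$ is a closed braid about $K$.
\end{enumerate}
\end{Thm}

A fibered knot is null-homologous. This turns out to be the only restriction on its homotopy class, even in one-bridge position.

\begin{Thm}\label{Homotopy}
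Let $(P,U,V)$ be any Heegaard splitting of $M$. Every element of the commutator subgroup of $\pi_1(M)$ is freely homotopic to a fibered knot in one-bridge position.
\end{Thm}

Several earlier results show a tension between fibrations and small Heegaard splittings. Cengiz \cite{Cengiz} proved that a fibered knot of genus greater than one which does not induce a minimal splitting has monodromy of translation distance bounded in terms of $g(M)$. Bachman and Schleimer \cite{BS} had proved the analogous result for closed bundles. Dunfield and D.~Thurston \cite{DT} showed that a random manifold of tunnel number one does not fiber. Our theorems go in the other direction: however complicated the gluing map of a splitting is, one extra handle makes room for a fibration.

Without the control on position, Theorem \ref{Homotopy} is due to Harer \cite{Harer}. Boileau and Wang \cite{BW} used surgery on null-homotopic knots to obtain degree-one maps from surface bundles, and we follow them in part (4) of the corollary below. Our proof of Theorem \ref{Main} descends from the construction of open books by surgery on a closed braid \cite{Lickorish, Rolfsen}. There each Dehn twist in the gluing map creates a new component of the binding. Here we pair the twist with a motion of one strand of the binding, so that the binding stays connected and acquires no new bridge. We also use Stallings twists \cite{Stallings} and the signed saddles of open book foliations \cite{IK}.

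\begin{Cor}\label{Consequences}
Let $M$ be as above.
\begin{enumerate}
\item $M$ contains a fibered knot $K$ with $t(K)\le g(M)$.
\item Every non-empty oriented link $L\subset M$ is a closed braid about a fibered knot $K$ with $t(K\cup L)\le t(L)+1$.
\item Every oriented link $L\subset S^3$ of bridge number $n$ is a closed braid about an unknot $K$ such that $K\cup L$ has bridge number $n+1$.
\item There is a degree-one map to $M$ from a closed surface bundle over $S^1$ of Heegaard genus at most $g(M)+1$.
\end{enumerate}
The bounds in \textup{(1)} and \textup{(4)} are sharp for every value of $g(M)$.
\end{Cor}

Thus the least tunnel number of a fibered knot in $M$ is $g(M)-1$ or $g(M)$. We do not decide between these two values for every $M$. We also make no claim about the hyperbolicity of our knots, their translation distance, or the contact structures they support.

\section{Plan of the paper and proofs of the main theorems}

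\noindent\textbf{Notation.} We write $T_c$ for the right-handed Dehn twist about a curve $c$. For disjoint finite sets $A_1,\ldots,A_k\subset P$, the group $\Mod(P;A_1,\ldots,A_k)$ consists of the isotopy classes of orientation-preserving diffeomorphisms which preserve each $A_j$. Our reference for point pushing and the Birman exact sequence is \cite{FM}.\medskip

We first state the three propositions on which the paper rests, and then deduce the results of the introduction from them.

Fix $g,n\ge 0$. In Section \ref{Model} we describe a genus $g$ splitting $(P,U_0,V_0)$ of $S^3$, an unknot $K_0$, and an oriented link $L_0$, with $K_0\cup L_0$ in bridge position. The unknot meets $P$ in two points $z$ and $w$, the \emph{poles}. The link $L_0$ leaves $U_0$ at a set $Q_+$ of $n$ points and enters it at a set $Q_-$ of $n$ points. Given $\psi\in\Mod(P;z,w,Q_+,Q_-)$, we glue $U_0$ to $V_0$ by $\psi$. This gives a manifold $M_\psi$ containing a knot $K_\psi$ and an oriented link $L_\psi$, whose union is again in bridge position. We will single out certain mapping classes, called \emph{moves}, and write $\cR$ for the monoid that they generate.\medskip

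\noindent\textbf{Proposition \ref{Fibered}.} \emph{If $\psi\in\cR$, then $K_\psi$ is fibered and $L_\psi$ is a closed braid about it. If $n=0$, the fibration agrees with that of $K_0$ outside a thin collar of $P$.}\medskip

In Section \ref{Moves} we construct moves. In Section \ref{Generation} we show that they generate everything once the poles are forgotten.\medskip

\noindent\textbf{Proposition \ref{Onto}.} \emph{The forgetful map $\cR\to\Mod(P;Q_+,Q_-)$ is onto.}\medskip

In Section \ref{Commutators} we keep track of the poles.\medskip

\noindent\textbf{Proposition \ref{Pushes}.} \emph{Let $n=0$ and $g\ge2$. Every element of the commutator subgroup of $\pi_1(P,z)$ is represented by a loop in $P\setminus\{w\}$ such that the push of $z$ along this loop lies in $\cR$.}

\begin{proof}[Proof of Theorem \ref{Main}]
Let the given surface have genus $g$ and meet $L$ in $2n$ points. An oriented genus $g$ handlebody with $n$ oriented bridge arcs is unique up to diffeomorphism. So the given splitting and link are obtained by gluing $(U_0,L_0\cap U_0)$ to $(V_0,L_0\cap V_0)$ by an element of $\Mod(P;Q_+,Q_-)$. By Proposition \ref{Onto}, this element lifts to some $\psi\in\cR$. The knot $K_\psi$ satisfies (1) by construction. By Proposition \ref{Fibered}, it is fibered and satisfies (2).
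\end{proof}

\begin{proof}[Proof of Theorem \ref{Homotopy}]
Take $n=0$ and write $M=M_\psi$ with $\psi\in\cR$, as above. Since $K_\psi$ bounds a page, its class lies in the commutator subgroup of $\pi_1(M,z)$. This subgroup is trivial when $g\le 1$, so assume $g\ge2$. If $\chi$ is the push of $z$ along a loop $\gamma$, then $M_{\chi\psi}$ is identified with $M_\psi$, preserving the splitting. Under this identification, $K_{\chi\psi}$ is obtained from $K_\psi$ by letting the strand through $z$ run along $\gamma$ as it crosses a collar of $P$. So the class of the knot is multiplied by $\gamma^{\pm1}$, where the sign depends only on conventions. As $\pi_1(P)\to\pi_1(M)$ is onto, it is also onto on commutator subgroups. The theorem now follows from Propositions \ref{Pushes} and \ref{Fibered}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Consequences}]
(1) Apply Theorem \ref{Main} to a minimal splitting. Let $U'$ be the union of $U$ and a neighborhood of the arc $K\cap V$. Then $U'$ is one side of a splitting of genus $g(M)+1$. The added one-handle and a neighborhood of the bridge disk of $K\cap U$ form a solid torus summand of $U'$ with core $K$.

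(2) Let $g=t(L)+1$ and $n=0$. Choose a genus $g$ splitting in which $L$ is a union of cores of $U$. When identifying $U$ with $U_0$, send $L$ to a union of the oriented cores of Lemma \ref{Cores}. These stay transverse to the pages by Proposition \ref{Fibered}. By Lemma \ref{Cores} and the argument for (1), $K\cup L$ is a union of cores of $U'$.

(3) Apply Theorem \ref{Main} to a minimal bridge sphere. A knot in one-bridge position with respect to a sphere is unknotted. Adding a component raises the bridge number by at least one.

(4) By Theorem \ref{Homotopy}, we may take the knot in (1) to be null-homotopic. Fill its exterior $X$ with $D^2\times S^1$ so that the disks cap off the pages. The result $N$ is a surface bundle, and $g(N)\le t(K)+1\le g(M)+1$. Map $X$ onto $M$ by collapsing each meridian in $\partial X$ to a point of $K$. Extend this map by $D^2\times S^1\to D^2\to M$, using a null-homotopy of $K$. The solid torus has image of measure zero, so the resulting map has degree one.

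For sharpness, let $M$ be the connected sum of $g$ copies of $\R P^3$. Then $g(M)=g$ and $H_1(M)=(\Z/2)^g$. The exterior of a fibered knot has first homology $(\Z/2)^g\oplus\Z$, which needs $g+1$ generators, so $t(K)\ge g$. If a bundle $N$ maps to $M$ with degree one, then $H_1(M)$ is a direct summand of the infinite group $H_1(N)$. Hence $g(N)\ge g+1$.
\end{proof}

\section{A Model Open Book}\label{Model}

This section describes the model, defines moves, and proves the following.

\begin{Prop}\label{Fibered}
If $\psi\in\cR$, then $K_\psi$ is fibered and $L_\psi$ is a closed braid about it. If $n=0$, the fibration agrees with that of $K_0$ outside a thin collar of $P$.
\end{Prop}

\subsection{The surface}
Use cylindrical coordinates $(r,\theta,h)$ on $\R^3\subset S^3$, with $\theta\in\R/\Z$. Let $K_0$ be the vertical axis together with $\infty$, fibered by $\Theta_0=\theta$. For $1\le i\le g$, set
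$$I_i=\begin{cases}[0.1,\,0.4]&\text{if }i=1,\\ [0.15,\,0.3]&\text{if $i>1$ is odd,}\\ [0.2,\,0.35]&\text{if $i$ is even.}\end{cases}$$
Let the \emph{hole} $H_i\subset\R^2$ be the open region which, in the coordinates $(r,\theta)$, is the axis-parallel ellipse inscribed in $[i-\frac14,i+\frac14]\times I_i$. Put $H_{g+1}=\{r>g+1\}$, and let $R$ be the complement of $H_1\cup\cdots\cup H_{g+1}$. Choose $f:\R^2\to\R$ with regular value $0$ such that $R=\{f\ge0\}$ and $f=1$ for $r\le\frac12$. Define
$$U_0=\{h^2\le f\},\qquad P=\partial U_0,\qquad V_0=\overline{S^3\setminus U_0}.$$
Since $U_0$ is a thickened planar domain, this is a Heegaard splitting of genus $g$. The surface $P$ has a top sheet and a bottom sheet over $R$. Let $z$ be the pole on the top sheet and $w$ the pole on the bottom sheet. Let $D$ be the disk $\{r\le\frac12\}$ in the bottom sheet.

The critical points of $\theta$ on $P\setminus\{z,w\}$ occur where $\partial R$ is tangent to a ray from the origin. There are two on the boundary of each $H_i$ with $i\le g$, and they are saddles. The \emph{sign} of a saddle is the sign of the derivative of $\Theta_0$ in the direction pointing out of $U_0$. So the saddle at the beginning of $I_i$ is positive, and the saddle at its end is negative. We write $s_+$ and $s_-$ for the positive and negative saddles on $\partial H_1$.

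A simple closed curve $c\subset P\setminus\{z,w\}$ is a \emph{transversal} if $\theta$ restricts to a covering $c\to S^1$. The number of sheets is its \emph{degree} $d(c)$.

\subsection{The curves}
We use three families of curves on $P$.
\begin{itemize}
\item For $1\le i\le g$, the curve $b_i$ is the circle $r=i+\frac12$ on the top sheet.
\item For $1\le i\le g$, the curve $a_i$ lies over the segment from $H_i$ to $H_{i+1}$ in the ray $\theta=0.25$.
\item For $1\le i<g$, the curve $c_i$ lies over the segment from $H_i$ to $H_{i+2}$ in the ray $\theta=0.17$ if $i$ is odd, and in the ray $\theta=0.33$ if $i$ is even. This segment misses $H_{i+1}$.
\end{itemize}
The $b_i$ are disjoint transversals of degree one. The $a_i$ and $c_i$ are disjoint regular level circles of $\theta$. The curve $a_i$ meets $b_i$ once, the curve $c_i$ meets each of $b_i$ and $b_{i+1}$ once, and there are no other intersections.

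\begin{Lem}\label{Humphries}
The twists about the $a_i$, $b_i$ and $c_i$ generate the mapping class group of $P\setminus\mathring D$ relative to its boundary. They also generate $\Mod(P;z)$.
\end{Lem}

\begin{proof}
This is standard for $g\le1$. For $g\ge2$, the curves $a_1,b_1,c_1,b_2,\ldots,c_{g-1},b_g$ form a chain of length $2g$, and $a_2$ meets only the fourth curve of the chain. This intersection pattern determines a regular neighborhood of the $2g+1$ curves. It has genus $g$ and two boundary components, so its complement in $P$ is two disks, and the curves form a Humphries system. The twists about such a system generate the mapping class group of the surface obtained by removing a disk from the complementary region adjacent to the last curve of the chain \cite{Humphries, Wajnryb}. (For $g=2$ both regions are adjacent to it, and a symmetry exchanges them.)

The level arc $\theta=0$ joins $w$ to $b_g$ without crossing any of the curves, so $D$ lies in the required region. The level arc $\theta=0.25$ from $w$ to $z$ misses all the curves, so $z$ lies in that region too.
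\end{proof}

\begin{Lem}\label{Cores}
The circles $\{r=i+\frac12,\ h=0\}$, for $1\le i\le g$, oriented by $\theta$, are closed braids about $K_0$. They are cores of disjoint solid torus summands of $U_0$ which miss a bridge disk of $K_0\cap U_0$.
\end{Lem}

\begin{proof}
The page $\theta=0.25$ meets $U_0$ in a bridge disk and $g$ disks bounded by the $a_i$. The $i$th summand is a neighborhood of the union of the $i$th disk and the vertical annulus joining the $i$th circle to $b_i$.
\end{proof}

\subsection{The link}
Fix $0<r_1<\cdots<r_n<\frac12$. The $j$th component of $L_0$ lies in the cylinder $r=r_j$. It consists of the semicircle $0\le\theta\le\frac12$ at height $-\frac32$, the semicircle $\frac12\le\theta\le1$ at height $-\frac12$, and two vertical segments. Round the corners and orient it so that $\theta$ is non-decreasing. Then $Q_+$ and $Q_-$ lie on the radii $\theta=0$ and $\theta=\frac12$ of $D$, respectively. We put $Q=Q_+\cup Q_-$.

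The link $K_0\cup L_0$ is in bridge position. Vertical half-cylinders are bridge disks for $L_0$. Bridge disks for $K_0$ disjoint from these are cut out by the page $\theta=0.45$ in $U_0$ and by the page $\theta=0.75$ in $V_0$.

\subsection{Moves}
Fix a thin collar $P\times[-\eta,\eta]$ of $P$ whose coordinate $t$ increases toward $V_0$ and whose fibers are vertical over $r\le\frac12$. Then $K_0\cup L_0$ meets the collar in fibers, and $\Theta_0$ is independent of $t$ near $z$ and on $D$. The sign of a saddle is the sign of $\partial_t\Theta_0$ there.

\begin{Def}
A class $\psi\in\Mod(P;z,w,Q_+,Q_-)$ is a \emph{move} if the following holds for every interval $J$ in some neighborhood of $0$. After $P\times J$ is cut along an interior level and the lower part is reglued to the upper part by a suitable representative of $\psi$, the complement of the two strands of $K_0$ admits a submersion $\Theta$ to $S^1$ such that
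\begin{enumerate}
\item $\Theta=\Theta_0$ near $P\times\partial J$;
\item near each strand of $K_0$, the difference $\Theta-\Theta_0$ is a function of $t$;
\item $\Theta$ is non-decreasing along the oriented strands of $L_0$.
\end{enumerate}
\end{Def}

\begin{proof}[Proof of Proposition \ref{Fibered}]
Write $\psi=\psi_m\cdots\psi_1$ as a product of moves, and carry them out in disjoint intervals $J_1<\cdots<J_m$ close to $0$. This produces $(M_\psi,K_\psi,L_\psi)$ together with a submersion $\Theta:M_\psi\setminus K_\psi\to S^1$ which equals $\Theta_0$ outside the collar. By (2), $\Theta$ is the angular coordinate near $K_\psi$ once the normal disks are suitably rotated. So $\Theta$ is a submersion on the compact exterior of $K_\psi$ and on its boundary. By Ehresmann's theorem it is a fibration.

Along $L_\psi$ we have $\Theta'\ge0$, and $\Theta'>0$ on an arc of each component. Choose a $C^1$-small function $u:L_\psi\to\R$ with $\Theta'+u'>0$. Extend it to a $C^1$-small function supported near $L_\psi$. Then $\Theta+u$ is still a fibration, and it has positive derivative along $L_\psi$.
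\end{proof}

\section{Twists and the Fibration}\label{Moves}

The main result of this section supplies moves which become $T_{b_i}$ and $T_{b_i}\inv$ when a pole is forgotten.

\begin{Prop}\label{Key}
Let $b$ be one of the curves $b_i$. Let $p=z$, or let $p=w$ and $n=0$. There are annuli $Y_+$ and $Y_-$ in $P$, with $\partial Y_\pm=b\cup b^\pm$, which have the following properties.
\begin{enumerate}
\item Each $Y_\pm$ contains $p$ and misses the other pole. If $p=z$, it misses $D$.
\item The curves $b^+$ and $b^-$ are isotopic in $P\setminus\{p\}$.
\item Put $\tau_\pm=T_b^2\,T_{b^\pm}\inv$. For some $e\in\{1,-1\}$, both $\tau_+^{\,e}$ and $\tau_-^{-e}$ are moves.
\end{enumerate}
\end{Prop}

We prove it after three lemmas which produce moves. The first is a form of the Stallings twist.

\begin{Lem}\label{Level}
The twists $T_{a_i}^{\pm1}$ and $T_{c_i}^{\pm1}$ are moves.
\end{Lem}

\begin{proof}
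Near a regular level circle, and for $t$ close to $0$, there are coordinates $(x,y,t)$ with $x\in S^1$ and $\Theta_0=y$. Either twist is represented by a map $(x,y,t)\mapsto(x+u(y),y,t)$, and this map preserves $\Theta_0$.
\end{proof}

\begin{Lem}\label{Subsurface}
Let $Y\subset P\setminus Q$ be a compact subsurface bounded by transversals. Let $k$ be a non-zero integer which is divisible by $d(c)$ for every component $c$ of $\partial Y$. Suppose that every saddle in $Y$ has the same sign as $k$. Then
$$\prod_{c\subset\partial Y}T_c^{\,\epsilon\,\sigma(c)\,k/d(c)}$$
is a move. Here $\sigma(c)$ is $1$ or $-1$ according as $\theta$ increases or decreases along $c$ with its boundary orientation, and $\epsilon=\pm1$ depends only on orientation conventions.
\end{Lem}

\begin{proof}
For $t$ close to $0$, the restriction of $\Theta_0$ to $P\times\{t\}$ still satisfies the hypotheses. Outside each component $c$ of $\partial Y$, choose a thin collar $A_c$ foliated by transversals $y=\text{constant}$. Lifting $\Theta_0$ through the $d(c)$-fold cover of $S^1$ gives a function $x$ such that $(x,y,t)$ are coordinates on $A_c\times J$ and $\Theta_0=d(c)\,x$.

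Choose $u:P\to\R$ which equals $k$ on $Y$, vanishes outside $Y\cup\bigcup A_c$, and depends only on $y$ in each $A_c$. Define a diffeomorphism $F$ of $P\times J$ by
$$F(x,y,t)=\bigl(x+u(y)/d(c),\,y,\,t\bigr)$$
on each $A_c\times J$, and by the identity elsewhere. This is well defined because $d(c)$ divides $k$. On each level, $F$ represents the product of twists in the statement. Moreover,
$$\Theta_0\circ F=\Theta_0+u\pmod 1.$$

Fix an interior point $t_0$ of $J$. Let $\rho:J\to[0,1]$ be non-decreasing, equal to $0$ near the lower end of $J$, and equal to $1$ near $t_0$. Put
$$\Theta=\Theta_0+\rho(t)\,u\quad\text{for }t\le t_0,\qquad \Theta=\Theta_0\quad\text{for }t\ge t_0.$$
These fit together smoothly when the lower part is glued to the upper part by $F$. Conditions (1)--(3) in the definition of a move hold, since $u$ is constant near each pole and vanishes near $Q$.

It remains to check that $\Theta$ has no critical point with $t\le t_0$. Outside $Y\cup\bigcup A_c$ it equals $\Theta_0$. Over $A_c$ we have $\partial_x\Theta=d(c)\ne0$. Over $Y$, the functions $\Theta$ and $\Theta_0$ differ by a constant on each level, so their restrictions to a level have the same critical points. At such a point
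$$\partial_t\Theta=\partial_t\Theta_0+k\rho'(t).$$
This is non-zero because $\partial_t\Theta_0$ has the same sign as $k$ and $\rho'\ge0$.
\end{proof}

A \emph{motion} is a loop of configurations of the points of $Q$ in $P\setminus\{z,w\}$ which returns each of the sets $Q_\pm$ to itself. Call it \emph{admissible} if $\theta$ is non-decreasing along the points of $Q_+$, non-increasing along the points of $Q_-$, and has non-zero derivative along a point whenever that point is outside $\mathring D$.

\begin{Lem}\label{Motion}
The mapping class of an admissible motion is a move.
\end{Lem}

\begin{proof}
Regluing by this class is equivalent to replacing the strands $Q\times J$ by the trace of the motion. Do this, keep the function $\Theta_0$, and run the motion over a short subinterval of $J$. Over $D$ the function $\Theta_0$ is independent of $t$, so it is non-decreasing along the oriented strands. Outside $\mathring D$, the contribution of the motion to the derivative of $\Theta_0$ has the correct sign for $t$ close to $0$. It dominates the bounded term $\partial_t\Theta_0$ once the subinterval is short enough.
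\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
Let $p'$ be the other pole. Let $X$ be the vector field on $P\setminus\{z,w\}$ dual to $\pm d\theta$ under an area form, with the sign chosen so that $X$ points away from $p$. It is tangent to the level sets, it vanishes only at the saddles, and it is transverse to $b$.

The level set through $s_\pm$ consists of an arc from $p$ to $s_\pm$, an arc from $s_\pm$ to $p'$, and a loop at $s_\pm$. The loop lies over the radial segment from $s_\pm$ to the outer boundary of $R$. The curve $b$ meets this level set exactly once, in the loop. One of the two trajectories of $X$ entering $s_\pm$ comes from $p$, and the other is the loop. Let $\delta_\pm$ be the arc from $p$ to $b$ formed by the first trajectory, the saddle, and the part of the loop which flows from $b$ to $s_\pm$.

Let $Y_\pm$ be the union of a small disk about $p$, a thin collar of $b$ on the side toward which $X$ points, and a thin band along $\delta_\pm$. This is an annulus which satisfies (1) and contains no saddle other than $s_\pm$. Both annuli lie on the same side of $b$.

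Since $\delta_\pm$ runs along the stable manifold of $s_\pm$, we can arrange that $X$ points out of $Y_\pm$ along its second boundary component $b^\pm$. Indeed, near the saddle $X$ points out of the sides of a small box about the stable manifold. Along the rest of $\delta_\pm$, let the band narrow in the direction of $X$. Then smooth the corners. (This is the usual ribbon construction for characteristic foliations \cite{Giroux}.) So $b^\pm$ is a transversal. The flux of $X$ into $Y_\pm$ is $1$ through $b$ and $1$ from $p$. Hence $d(b^\pm)=2$ and $\sigma(b^\pm)=-\sigma(b)$.

Apply Lemma \ref{Subsurface} to $Y_+$ with $k=2$ and to $Y_-$ with $k=-2$. The value of $\sigma(b)$ is the same for the two annuli, so we obtain (3).

The regular level arcs from $p$ to $p'$ sweep out two open disks: a disk $E$ for $\theta$ in the interior of $I_1$, and a disk $E'$ for $\theta\notin I_1$. The curve $b$ misses $E$ and cuts $E'$ in two. Join $E$ to the half of $E'$ adjacent to $p'$ along the two trajectories from $s_+$ and $s_-$ to $p'$. The closure of the result is a disk containing $p'$, bounded by $\delta_+$, $\delta_-$ and an arc of $b$. Sliding one band across this disk to the other proves (2).
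\end{proof}

\section{Generating the Mapping Class Group}\label{Generation}

We now show that the moves realize every gluing.

\begin{Prop}\label{Onto}
The forgetful map $\cR\to\Mod(P;Q_+,Q_-)$ is onto.
\end{Prop}

Let $\cS$ be the image of this map. For now we know only that $\cS$ is a monoid. The proposition will follow from three claims.

\begin{Clm}\label{Outside}
The monoid $\cS$ contains every class supported in $P\setminus\mathring D$.
\end{Clm}

\begin{proof}
Apply Proposition \ref{Key} with $p=z$. When $z$ is forgotten, $b^\pm$ becomes isotopic to $b$, so $\tau_\pm$ becomes $T_b$. Hence $\cS$ contains every $T_{b_i}^{\pm1}$. The claim follows from Lemmas \ref{Level} and \ref{Humphries}.
\end{proof}

\begin{Clm}\label{Inside}
The monoid $\cS$ contains every class supported in $D$.
\end{Clm}

\begin{proof}
Assume $n\ge1$. The points of $Q$ lie on a diameter of $D$. The braids preserving $Q_+$ and $Q_-$ are generated by the half twists of neighboring points in $Q_+$, those of neighboring points in $Q_-$, and the full twist of the two innermost points $q_\pm\in Q_\pm$. Indeed, these give all the required permutations, and every standard pure braid generator is either a word in the half twists or a conjugate of that full twist by such a word. We realize the generators and their inverses by admissible motions, and apply Lemma \ref{Motion}.

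Move $Q_+$ radially until it is closer to $w$ than $Q_-$ is, rotate it once forward about $w$, and move it back. When $w$ is forgotten, this is a full twist $\Delta$ on the points of $Q_+$. At any moment of the rotation we can also exchange two neighbors. To do so, advance one of them through a small angle, exchange their radii, and then advance all other points of $Q_+$ through the same angle. The choice of which neighbor goes first determines the sense of the half twist. In this way we obtain $\Delta\beta$ for every braid $\beta$ on $Q_+$, and hence every braid on $Q_+$. The same argument with backward rotations applies to $Q_-$.

Finally, move $q_-$ toward $w$, rotate $q_+$ once forward about $w$, and return $q_-$. This is a full twist of $q_+$ and $q_-$. Exchanging their roles gives its inverse, because $q_-$ rotates backward.
\end{proof}

\begin{Clm}\label{Points}
If $g\ge1$, then $\cS$ contains the push of any $q\in Q$ along any loop which avoids the other points of $Q$.
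\end{Clm}

\begin{proof}
Let $G_q$ be the fundamental group of $P\setminus(Q\setminus\{q\})$ based at $q$. Let $S_q\subset G_q$ be the monoid of loops whose pushes lie in $\cS$. By Claim \ref{Inside}, it contains all loops in $D$. The classes in Claim \ref{Outside} are invertible in $\cS$, and they conjugate pushes to pushes. So they preserve $S_q$.

Call a loop \emph{elementary} if it meets $P\setminus\mathring D$ in one embedded non-separating arc. Any two such oriented arcs are related by sliding their endpoints along $\partial D$ and applying a diffeomorphism supported in $P\setminus\mathring D$. Sliding the endpoints multiplies the loop on either side by loops in $D$. Therefore $S_q$ contains all elementary loops as soon as it contains one. The elementary loops are closed under inversion, and together with the loops in $D$ they generate $G_q$. So it suffices to find one elementary loop in $S_q$.

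After conjugating by a braid from Claim \ref{Inside}, we may assume that $q$ is the outermost point of $Q_+$ or of $Q_-$. For $\theta\notin I_1$ the level sets are single arcs from $z$ to $w$. By sliding the points of $b_1$ along these arcs, we obtain a transversal which passes through $q$, meets $D$ in one arc, and avoids the rest of $Q$. It crosses $a_1$ once, so it is elementary. Moving $q$ along it, forward if $q\in Q_+$ and backward if $q\in Q_-$, is an admissible motion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Onto}]
If $g=0$, every class is supported in $D$, and Claim \ref{Inside} applies. Let $g\ge1$. The subgroups in the three claims lie in $\cS$, so it suffices to see that they generate. Given any class, we can multiply it by one from Claim \ref{Outside} to make it trivial in $\Mod(P)$, and then by one from Claim \ref{Inside} to make it fix $Q$ pointwise. By the Birman exact sequence, applied to one point at a time, what remains is a product of pushes.
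\end{proof}

\section{Homotopy Classes of Fibered Knots}\label{Commutators}

It remains to prove the following.

\begin{Prop}\label{Pushes}
Let $n=0$ and $g\ge2$. Every element of the commutator subgroup of $\pi_1(P,z)$ is represented by a loop in $P\setminus\{w\}$ such that the push of $z$ along this loop lies in $\cR$.
\end{Prop}

Write $\pi=\pi_1(P,z)$. The kernel of $\Mod(P;z)\to\Mod(P)$ consists of the pushes of $z$ and is isomorphic to $\pi$. For $\gamma\in\pi$, let $\iota_\gamma$ be the push which acts on $\pi$ by $x\mapsto\gamma x\gamma\inv$.

Consider the monoid generated by the moves of Lemma \ref{Level} and Proposition \ref{Key}, for both choices of $p$. Let $G$ be its image in $\Mod(P;z)\times\Mod(P;w)$. The classes $\tau_+$ and $\tau_-$ have the same image: they agree after forgetting $p$ by part (1) of Proposition \ref{Key}, and after forgetting the other pole by part (2). So the images of the generators are closed under inversion, and $G$ is a group. Define the subgroup
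$$N=\{\gamma\in\pi\mid(\iota_\gamma,1)\in G\}.$$

\begin{Clm}\label{Invariant}
The subgroup $N$ is invariant under $\Mod(P;z)$.
\end{Clm}

\begin{proof}
It is invariant under the projection of $G$ to $\Mod(P;z)$. The moves with $p=w$ project to the twists $T_{b_i}^{\pm1}$, so this projection is onto by Lemma \ref{Humphries}.
\end{proof}

We next use the failure of the braid relation for the moves to find a commutator in $N$.

\begin{Clm}\label{Defect}
There are simple loops $x$ and $y$, meeting only at $z$ and crossing there, such that $xyx\inv y\inv\in N$.
\end{Clm}

\begin{proof}
Let $a=a_1$ and $b=b_1$. Let $Y_+$ and $\tau=\tau_+$ be as constructed in the proof of Proposition \ref{Key}, with $p=z$. The curve $a$ lies in a different level from $\delta_+$, so it crosses $Y_+$ in a single arc. A regular neighborhood $F$ of $a\cup Y_+$ is therefore a one-holed torus which contains $z$ and misses $w$. Consider
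$$\omega=(\tau T_a\tau)(T_a\tau T_a)\inv.$$
When $z$ is forgotten, $\tau$ becomes $T_b$, so $\omega$ becomes trivial in the mapping class group of $F$ by the braid relation. Thus $\omega$ is a push of $z$ along a loop in $F$. Since $\pi_1(F,z)$ has trivial center, we can identify this loop from the action of $\omega$ on $\pi_1(F,z)$.

Let $x$ be a core of $Y_+$ through $z$, and let $y$ be a parallel copy of $a$ through $z$. Orient $y$ so that it crosses $b^+$ before $b$. For a suitable orientation of $x$, and with $y$ on a suitable side of $a$, the twists act by
$$T_a:(x,y)\mapsto(yx,\,y),\quad T_b:(x,y)\mapsto(x,\,yx\inv),\quad T_{b^+}:(x,y)\mapsto(x,\,x\inv y).$$
Hence $\tau$ fixes $x$ and sends $y$ to $xyx^{-2}$, so $\tau=\iota_xT_b$. Using $T_a(x)=yx$ and $T_bT_a(x)=y$, we find
$$\tau T_a\tau=\iota_{xy}\,T_bT_aT_b,\qquad T_a\tau T_a=\iota_{yx}\,T_aT_bT_a.$$
As $T_aT_bT_a=T_bT_aT_b$, the image of $\omega$ in $G$ is $(\iota_{xyx\inv y\inv},1)$.
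\end{proof}

\begin{proof}[Proof of Proposition \ref{Pushes}]
By Claim \ref{Invariant}, $N$ is normal. By Claim \ref{Defect} and the change of coordinates principle, it contains the commutator of any two simple loops which meet only at $z$ and cross there. Present $P$ as a $4g$-gon with opposite sides identified and with $z$ at its center. The $2g$ segments joining midpoints of opposite sides give generators of $\pi$, any two of which form such a pair. Hence $\pi/N$ is abelian.

So for every $\gamma$ in the commutator subgroup there is $\chi\in\cR$ with image $(\iota_\gamma,1)$. Since $\chi$ is trivial in $\Mod(P;w)$, it is the push of $z$ along a loop in $P\setminus\{w\}$. Its image in $\Mod(P;z)$ shows that this loop represents $\gamma^{\pm1}$ in $\pi$, with the sign fixed by conventions. As $\gamma$ is arbitrary, the proposition follows.
\end{proof}

\end{document}
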